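# A Short Proof of the Existence of the Renormalized Electron Mass in Nonrelativistic QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fröhlich and Pizzo showed that, at small coupling, the second momentum derivative of the energy of a dressed electron has a Hölder-continuous limit when the infrared cutoff is removed, and that this limit is close to the inverse bare mass. We give a short, self-contained proof. One resolvent bound is carried from each cutoff to the next on shrinking balls of *complex* total momenta, and the theorem then follows from Cauchy's estimates. No Bogoliubov transformations or estimates on ground state vectors are needed. The proof covers every ball $|P|<\nu$ with $\nu<1$, and it gives $n$ continuous derivatives if the coupling is small depending on $n$.

## I. The problem, the model, and the plan of the proof

This paper concerns the contribution of soft photons to the mass of a nonrelativistic, spinless electron coupled to the quantized radiation field. The total momentum $P$ of this system is conserved. If photons of frequency below $\sigma>0$ are decoupled, a slow electron and its photon cloud form a bound state with energy $E^\sigma_P$. By rotation invariance $E^\sigma_P=E^\sigma_{|P|}$, and the renormalized mass is the inverse of $\partial^2_{|P|}E^\sigma_{|P|}$.

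The difficulty is the limit $\sigma\to0$. The spectral gap closes, and for $P\neq0$ the bound state leaves Fock space. Nevertheless, the scattering theory of the electron requires control of the second derivative in this limit [7].

*Main results*

Fix an ultraviolet cutoff $\Lambda>0$ and a number $0<\nu<1$, and let $\mathcal S:=\{P\in\mathbb R^3:|P|<\nu\}$. The bare mass is $1$. If the fine structure constant $\alpha$ is small enough, depending on $\Lambda$ and $\nu$, the following statements hold.

1) The limit
$$\Sigma_{|P|}:=\lim_{\sigma\to0}\partial^2_{|P|}E^\sigma_{|P|}\tag{I.1}$$
exists uniformly on $\mathcal S$ and is Lipschitz continuous.

2) The function $E_P:=\lim_{\sigma\to0}E^\sigma_P$ is twice continuously differentiable on $\mathcal S$, and
$$\partial^2_{|P|}E_{|P|}=\Sigma_{|P|}.\tag{I.2}$$

3) For all $\sigma>0$ and $P\in\mathcal S$,
$$\big|\partial^2_{|P|}E^\sigma_{|P|}-1\big|\le C\alpha^{1/2}.\tag{I.3}$$

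These statements contain the main theorem of Fröhlich and Pizzo [11] and its corollary, where $\nu=1/3$ and the continuity is of Hölder type.

We briefly review earlier work. The renormalized mass was controlled by operator-theoretic renormalization in [3] for $P=0$ and in [6] for $P\ne0$. The proof in [11] uses Pizzo's iterative analytic perturbation theory [16]. It starts from the Bogoliubov-transformed ground states constructed in [8], improves their rate of convergence by a second induction, and inserts the result into a formula for the second derivative. Könenberg and Matte [14] streamlined this method in their treatment of the semi-relativistic model, while keeping the dressing transformations and the formulas for the derivatives. For the Nelson model, [9] studies derivatives of the ground states along similar lines, and [1] proves analyticity of the energy by a cluster expansion. Convexity alone gives second derivatives only almost everywhere; see, e.g., [12].

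From [16] we borrow the idea of switching on the interaction one momentum shell at a time. Non-selfadjoint versions of that iteration appear in the theory of resonances [2, 5]. Complex total momenta, in a fixed ball, are used in [10] for a neutral atom, which has no infrared catastrophe. Deducing finite smoothness from analytic approximations on shrinking domains is a classical device of Bernstein, familiar from KAM theory [17]. What appears to be new is the use of the Schwarz lemma to restore the constant in a resolvent bound after each shell. This replaces the whole analysis of the photon cloud. We use no result of [8] or [11], and the spectral gap comes out of the same induction.

### I.1 The model

*Hilbert space*

For $\sigma\ge0$, let $\mathcal F_\sigma$ be the symmetric Fock space over $L^2(\{|k|>\sigma\}\times\mathbb Z_2)$, with vacuum $\Omega$. The full fiber space is $\mathcal F_0$. For $\tau<\sigma$ we have $\mathcal F_\tau=\mathcal F_\sigma\otimes\mathcal F^\sigma_\tau$, where $\mathcal F^\sigma_\tau$ is the Fock space of the shell $\tau<|k|\le\sigma$.

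*Hamiltonian*

We set $\hbar$, the speed of light and the bare mass equal to $1$, and write $e:=\alpha^{1/2}>0$. The field energy and momentum are $H^f=d\Gamma(|k|)$ and $P^f=d\Gamma(k)$, so that $|P^f|\le H^f$. The vector potential is
$$A^\sigma:=\sum_{\lambda=\pm}\int_{\sigma<|k|\le\Lambda}\frac{d^3k}{\sqrt{|k|}}\big(\varepsilon_{k,\lambda}b^*_{k,\lambda}+\varepsilon^*_{k,\lambda}b_{k,\lambda}\big),\tag{I.4}$$
with orthonormal polarization vectors satisfying $k\cdot\varepsilon_{k,\lambda}=0$. Note that $A^\sigma=0$ for $\sigma\ge\Lambda$. For $P\in\mathbb C^3$ we put
$$V^\sigma_P:=P-P^f+eA^\sigma,\qquad H^\sigma_P:=\tfrac12\sum_{i=1}^3(V^\sigma_{P,i})^2+H^f.\tag{I.5}$$
These operators act on $\mathcal F_\sigma$. When the same formulas are read on $\mathcal F_\tau$ with $\tau<\sigma$, we write $V^\sigma_P|_{\mathcal F_\tau}$ and $H^\sigma_P|_{\mathcal F_\tau}$. For real $P$ we define
$$E^\sigma_P:=\inf\operatorname{spec}H^\sigma_P .$$
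For $P\in\mathcal S$ this is also the bottom of the spectrum on $\mathcal F_0$; see the end of Section II.

*Notation*

The norm $|\cdot|$ on $\mathbb C^3$ is the Hermitian one, while $P\cdot Q=\sum_iP_iQ_i$ is bilinear. Constants $c,C,C_1$ are positive and depend only on $\Lambda$ and $\nu$. The value of $C$ may change from line to line. We always take $e$ small, depending on $\Lambda$ and $\nu$.

### I.2 Plan of the proof

Lowering the cutoff from $\sigma$ to $\epsilon\sigma$ changes the energy by $O(e\sigma)$. If this is known on a complex ball of radius $r$ about a real momentum $p$, then derivatives of order $n$ change by $O(e\sigma r^{-n})$. The gap alone only provides $r\sim\sigma$. We need $r$ to be a small power of $\sigma$.

To achieve this we follow the norm of
$$s\,(H^\sigma_P-E^\sigma_P+s)^{-1},\tag{I.6}$$
where $s$ is positive or lies in a small disc about $0$. Suppose that this norm is close to $1$ on the ball of radius $r$. Neumann series then bound it, at the next cutoff, by a large constant that does not depend on $\epsilon$. At the center $p$, however, the Hamiltonian is selfadjoint and the norm equals $1$. By the Schwarz lemma, the norm is again close to $1$ on a ball of radius $\theta r$, with $\theta$ *independent of $\epsilon$*.

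After $j$ steps the cutoff is of order $\epsilon^j$ and the radius is of order $\theta^j$. The changes in the $n$-th derivatives are therefore summable once $\epsilon<\theta^n$. The only price for a small $\epsilon$ is a small coupling constant.

Section II collects standard operator bounds and one variational inequality. Section III contains the induction, and Section III.1 deduces the main results.

**Remark.** In [11] a convergence rate for the transformed ground state vectors is obtained on the way to the main theorem. Our argument bypasses these vectors and makes no claim about them.

## II. Fiber Hamiltonians at real and complex momenta

### II.1 Standard bounds

*Field operators.* For $a>0$ and $m=1,2$, the operator $\Phi(g)=b^*(g)+b(g)$ satisfies
$$\|\Phi(g)^m\phi\|\le C\Big(\sum_\lambda\int\big(|k|^{-1}+a^{-1}\big)|g|^2\,d^3k\Big)^{m/2}\|(H^f+a)^{m/2}\phi\|.\tag{II.1}$$
This is the usual consequence of the Cauchy–Schwarz inequality and the commutation relations; see, e.g., [4]. Let $B:=A^\tau-A^\sigma$ with $\tau<\sigma$, and let $w$ be the field energy of $\mathcal F^\sigma_\tau$. Applying (II.1) in that space with $a=\sigma$ gives
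$$\|B_i\phi\|\le C\sigma^{1/2}\|(w+\sigma)^{1/2}\phi\|,\qquad\|B_i^2\phi\|\le C\sigma\|(w+\sigma)\phi\|.\tag{II.2}$$

*Real momenta.* For $x\in\mathbb R^3$ let $T_x:=\frac12(x-P^f)^2+H^f$. Transversality gives $H^\sigma_x-T_x=eA^\sigma\cdot(x-P^f)+\frac12e^2(A^\sigma)^2$. Hence (II.1) implies
$$\|(H^\sigma_x-T_x)\phi\|\le Ce\|(T_x+1)\phi\|,\qquad H^\sigma_x\ge(1-Ce)T_x-Ce,\tag{II.3}$$
uniformly in $x$ and $\sigma$. By the Kato–Rellich theorem, $H^\sigma_x$ is selfadjoint on $D(T_0)$.

*Complex momenta.* For $P=x+iy$ with $x,y\in\mathbb R^3$,
$$H^\sigma_P=H^\sigma_x-\tfrac12y^2+iy\cdot V^\sigma_x,\qquad\sum_i\|V^\sigma_{x,i}\phi\|^2\le2\langle\phi,H^\sigma_x\phi\rangle.\tag{II.4}$$
Thus $V^\sigma_x$ is infinitesimally $H^\sigma_x$-bounded, and $H^\sigma_P$ is an entire family of type (A) on $D(T_0)$. Its numerical range lies in the half-plane $\operatorname{Re}z\ge E^\sigma_x-\frac12y^2$, and large negative numbers belong to its resolvent set. Therefore [13, Theorem V.3.2]
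$$\|(H^\sigma_P+z)^{-1}\|\le\big(E^\sigma_x-\tfrac12y^2+\operatorname{Re}z\big)^{-1}\tag{II.5}$$
whenever the expression in parentheses on the right is positive.

*Decoupled photons.* Regard a vector in $\mathcal F_\sigma\otimes\mathcal F^\sigma_\tau$ as a sequence of $\mathcal F_\sigma$-valued functions of the shell photons $(k_1,\lambda_1),\dots,(k_N,\lambda_N)$. On each such configuration, $V^\sigma_P|_{\mathcal F_\tau}$ acts as $V^\sigma_{P-q}$, and $H^\sigma_P|_{\mathcal F_\tau}$ acts as
$$H^\sigma_{P-q}+w,\qquad q=\sum_lk_l,\quad w=\sum_l|k_l|.\tag{II.6}$$
The domain of this direct integral is $D(T_0)\subset\mathcal F_\tau$, because (II.3) and (II.4) are uniform in $x$. On the shell vacuum, $(q,w)=(0,0)$. On every other configuration,
$$w\ge\max\{\tau,|q|\}.\tag{II.7}$$

### II.2 Ground state energies at real momenta

Inequalities of the following kind are well known, as is the use of concavity in this context; compare [8, 15]. We include a proof.

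**Lemma II.1.** *For $\sigma>0$ and $x,q\in\mathbb R^3$ with $|x|\le1$,*
$$E^\sigma_{x-q}\ge E^\sigma_x-\big(|x|+Ce^{1/2}\big)|q|.\tag{II.8}$$

*Proof.* Taking the vacuum as a trial state gives
$$E^\sigma_x\le\tfrac12x^2+Ce^2.\tag{II.9}$$
Apply $\frac12u^2\ge x\cdot u-\frac12x^2$ to $u=x-q-P^f$. Since $|P^f|\le H^f$, this gives $T_{x-q}\ge\frac12x^2-|x||q|$. Together with (II.3) and (II.9), we obtain
$$E^\sigma_{x-q}-E^\sigma_x\ge-|x||q|-Ce,$$
which proves (II.8) for $|q|\ge e^{1/2}$.

Otherwise write $q=tq'$ with $|q'|=e^{1/2}$ and $0\le t<1$. The function $f(t):=E^\sigma_{x-tq'}-E^\sigma_x-\frac12t^2e$ is an infimum of affine functions, hence concave, and $f(0)=0$. Thus
$$E^\sigma_{x-q}-E^\sigma_x\ge f(t)\ge tf(1)\ge-t\big(|x|e^{1/2}+Ce\big)=-\big(|x|+Ce^{1/2}\big)|q|.\qquad\square$$

For $x\in\mathcal S$ and small $e$, the lemma gives $H^\sigma_{x-q}+w\ge E^\sigma_x$ whenever $w\ge|q|$. By (II.6) with $\tau=0$, it follows that $E^\sigma_x=\inf\operatorname{spec}H^\sigma_x|_{\mathcal F_0}$.

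## III. Resolvent bounds on shrinking complex balls, and uniform bounds on the derivatives of $E^\sigma_P$

Fix $p\in\mathcal S$. No constant below depends on $p$. Define
$$\gamma:=\frac{1-\nu}{9},\qquad\theta:=\frac{\gamma^3}{15},\tag{III.1}$$
$$U(r):=\{P\in\mathbb C^3:|P-p|<r\},\qquad Z(a):=\{s\in\mathbb C:0<|s|\le a\}\cup(0,\infty).$$

*Inductive hypothesis*

Let $0<\sigma\le3\Lambda$ and $0<r\le1$. We consider three properties of the pair $(\sigma,r)$.

- **(A1)** The function $E^\sigma$ extends holomorphically from $U(r)\cap\mathbb R^3$ to $U(r)$. For $P\in U(r)$, the number $E^\sigma_P$ is an isolated, algebraically simple eigenvalue of $H^\sigma_P$.
- **(A2)** For $P\in U(r)$ and $s\in Z(\gamma\sigma)$, the operator $H^\sigma_P-E^\sigma_P+s$ is invertible, and
$$\|s\,(H^\sigma_P-E^\sigma_P+s)^{-1}\|\le1+\gamma.$$
- **(A3)** For $P\in U(r)$, we have $|\nabla E^\sigma_P|\le\nu+\gamma$.

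*Induction step*

**Theorem III.1.** *There are constants $c$ and $C$ with the following property. Suppose that $(\sigma,r)$ satisfies (A1)–(A3), that $0<\tau\le\sigma/3$, and that $e\le c\,\tau/\sigma$. Then $(\tau,\gamma r/3)$ satisfies (A1), with*
$$|E^\tau_P-E^\sigma_P|\le Ce\sigma\qquad\text{for }P\in U(\gamma r/3),\tag{III.2}$$
*and $(\tau,\theta r)$ satisfies (A1) and (A2).*

*Proof.* Let $P=x+iy\in U(\gamma r/3)$. On $\mathcal F_\tau$ we write
$$H^\tau_P-E^\sigma_P=L+W,$$
$$L:=H^\sigma_P|_{\mathcal F_\tau}-E^\sigma_P,\qquad W:=eB\cdot V^\sigma_P|_{\mathcal F_\tau}+\tfrac12e^2B^2.$$
Here $B=A^\tau-A^\sigma$, and transversality was used to place $B$ on the left. By (II.6), the fibers of $L$ are $L(q,w)=H^\sigma_{P-q}+w-E^\sigma_P$.

**Step 1: adding the shell photons.** We claim that, for $s\in Z(3\gamma\tau)$,
$$\|(L(q,w)+s)^{-1}\|\le\frac{2}{\gamma t},\qquad t:=w+|s|.\tag{III.3}$$
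On the shell vacuum this follows from (A2), since $3\tau\le\sigma$. On the other fibers, (II.7) gives $|q|\le w$ and $\big|s-|s|\big|\le6\gamma\tau\le6\gamma w$. We distinguish two cases.

Suppose that $w\le r/2$. Then $P-q\in U(r)$, and
$$L(q,w)+s=\big(H^\sigma_{P-q}-E^\sigma_{P-q}+t\big)+d,\qquad d:=E^\sigma_{P-q}-E^\sigma_P+s-|s|.$$
By (A2), the operator in parentheses has an inverse of norm at most $(1+\gamma)/t$. By (A3), $|d|\le(\nu+7\gamma)w\le(1-2\gamma)t$. Since $(1+\gamma)(1-2\gamma)\le1-\gamma$, the Neumann series in $d$ gives (III.3).

Suppose that $w>r/2$. By (A3),
$$\tfrac12y^2+|E^\sigma_P-E^\sigma_x|\le\tfrac32|y|\le\tfrac12\gamma r\le\gamma w.$$
Since $|x|\le\nu+\gamma/3$, Lemma II.1 gives $E^\sigma_{x-q}-E^\sigma_x\ge-(\nu+\gamma)w$ if $c$ is small. Hence
$$E^\sigma_{x-q}-\tfrac12y^2+\operatorname{Re}\big(w-E^\sigma_P+s\big)\ge t-(\nu+8\gamma)w\ge\gamma t,$$
and (III.3) follows from (II.5).

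Consequently $R(s):=(L+s)^{-1}$ exists for $s\in Z(3\gamma\tau)$, and $\|R(s)\|\le2/(\gamma|s|)$. On the complement of the shell vacuum its norm is at most $2/(\gamma\tau)$ even as $s\to0$, so $L$ is invertible there. By (A1), the spectrum of $L$ in the disc $|z|\le3\gamma\tau$ therefore consists of the algebraically simple eigenvalue $0$.

**Step 2: the size of the interaction.** We claim that
$$\|WR(s)\|\le C_1e\Big(1+\frac{\sigma}{|s|}\Big)\qquad\text{for }s\in Z(3\gamma\tau).\tag{III.4}$$
Let $\xi\in\mathcal F_\sigma$ be a unit vector and let $\phi:=(L(q,w)+s)^{-1}\xi$. By (II.4),
$$\begin{aligned}\tfrac12\sum_i\|V^\sigma_{x-q,i}\phi\|^2&\le\operatorname{Re}\langle\phi,\xi\rangle+\Big(\tfrac12y^2-w+\operatorname{Re}(E^\sigma_P-s)\Big)\|\phi\|^2\\&\le\|\phi\|+C\|\phi\|^2.\end{aligned}$$
In the last step we used $-\operatorname{Re}s\le3\gamma\tau\le C$, and $\operatorname{Re}E^\sigma_P\le E^\sigma_x+|y|\le C$, which follows from (A3) and (II.9). With (III.3) we obtain $\|V^\sigma_{P-q,i}\phi\|\le C(t^{-1/2}+t^{-1})$. Now (II.2) gives
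$$\|WR(s)\|\le Ce\,\sup_{w\ge0}\Big[\sigma^{1/2}(w+\sigma)^{1/2}\big(t^{-1/2}+t^{-1}\big)+\sigma(w+\sigma)t^{-1}\Big].$$
This proves (III.4), because $(w+\sigma)/t\le1+\sigma/|s|$ and $\sigma\le\min\{w+\sigma,3\Lambda\}$.

**Step 3: the new eigenvalue.** Put $\rho:=8C_1e\sigma$, and require $c\le\gamma^2/(64C_1)$. Then $C_1e\le1/8$ and $\rho\le\gamma^2\tau/8$. By (III.4),
$$\|WR(s)\|\le\tfrac14\qquad\text{for }s\in Z(3\gamma\tau),\ |s|\ge\rho.\tag{III.5}$$
For these $s$ and for $0\le u\le1$, the operator $L+uW+s$ is invertible. The Riesz projection of $L+uW$ for the circle $|z|=\rho$ is norm continuous in $u$. It has rank one at $u=0$, and hence also at $u=1$.

Thus the spectrum of $H^\tau_P$ in the disc $|z-E^\sigma_P|\le3\gamma\tau$ is a single algebraically simple eigenvalue, at distance less than $\rho$ from $E^\sigma_P$. It is holomorphic in $P$, because $H^\tau_P-E^\sigma_P$ is a family of type (A) and the contour is fixed [13, Chapter VII]. For real $P$, (III.5) excludes spectrum in $(-\infty,E^\sigma_P-\rho]$, so this eigenvalue is $E^\tau_P$. We denote it by $E^\tau_P$ for complex $P$ as well. This proves (A1) for $(\tau,\gamma r/3)$, and also (III.2).

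Next consider
$$F_s(P):=s\,(H^\tau_P-E^\tau_P+s)^{-1}=s\,\big(L+s+W+E^\sigma_P-E^\tau_P\big)^{-1}.$$
If $|s|=\gamma\tau$, or if $s$ is real and $s\ge\gamma\tau$, then
$$\|(W+E^\sigma_P-E^\tau_P)R(s)\|\le\frac14+\frac{2\rho}{\gamma^2\tau}\le\frac12,$$
and therefore
$$\|F_s(P)\|\le4/\gamma.\tag{III.6}$$
Since the eigenvalue is algebraically simple, $s\mapsto F_s(P)$ extends holomorphically to a neighborhood of the disc $|s|\le\gamma\tau$. By the maximum principle, (III.6) holds for all $s\in Z(\gamma\tau)$.

**Step 4: restoring the constant.** Fix $s\in Z(\gamma\tau)$. The operator $H^\tau_p-E^\tau_p$ is selfadjoint, and by Step 3 its spectrum lies in $\{0\}\cup[2\gamma\tau,\infty)$. Every $\mu$ in this set satisfies $|\mu+s|\ge|s|$. Hence $\|F_s(p)\|\le1$.

The function $P\mapsto F_s(P)-F_s(p)$ is holomorphic on $U(\gamma r/3)$, vanishes at $p$, and is bounded by $5/\gamma$. Apply the Schwarz lemma to its matrix elements on each complex line through $p$. This gives
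$$\|F_s(P)\|\le1+\frac5\gamma\cdot\frac{3|P-p|}{\gamma r}\le1+\gamma\qquad\text{for }|P-p|<\theta r,$$
which is (A2) for $(\tau,\theta r)$. $\square$

*Start of the induction*

Let $\sigma_0:=3\Lambda$ and $r_0:=\gamma/2$. Since $A^{\sigma_0}=0$,
$$H^{\sigma_0}_P-\tfrac12P\cdot P=H^f-P\cdot P^f+\tfrac12(P^f)^2.$$
This multiplication operator annihilates $\Omega$. For $P\in U(r_0)$, its real part on $\Omega^\perp$ is at least $(1-|P|)\sigma_0\ge2\gamma\sigma_0$. Hence $(\sigma_0,r_0)$ satisfies (A1) and (A2), with $E^{\sigma_0}_P=\frac12P\cdot P$. It also satisfies (A3), because $|\nabla E^{\sigma_0}_P|=|P|\le\nu+\gamma/2$.

### III.1 Convergence of the derivatives of the ground state energy

We write $\|f\|_{C^n}:=\max_{|\beta|\le n}\sup_{\mathcal S}|\partial^\beta f|$.

**Theorem III.2.** *Let $n\ge1$ and $0<\delta<1$. There are constants $\alpha_0>0$ and $K$, depending only on $\Lambda,\nu,n,\delta$, such that the following holds for $\alpha\le\alpha_0$. Each $E^\sigma$ is real analytic on $\mathcal S$, and there is a function $E\in C^n(\mathcal S)$ with*
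$$\|E^\sigma-E\|_{C^n}\le K\alpha^{1/2}\sigma^{1-\delta},\qquad\big\|E^\sigma-\tfrac12P^2\big\|_{C^n}\le K\alpha^{1/2}\qquad(0<\sigma\le\Lambda).\tag{III.7}$$

*Proof.* Set
$$\epsilon:=\theta^{n/\delta},\qquad\sigma_j:=\sigma_0\epsilon^j,\qquad r_j:=r_0\theta^j,\qquad I_j:=[\sigma_{j+1}/3,\ \sigma_j/3].$$
The intervals $I_j$, $j\ge0$, cover $(0,\Lambda]$. Since $\epsilon\le1/3$, we have $\sigma_{j+1}\in I_j$. We require $e\le c\,\epsilon/3$, so that $e\le c\,\tau/\sigma_j$ for all $\tau\in I_j$.

We show by induction that every pair $(\sigma_j,r_j)$ satisfies (A1)–(A3). The case $j=0$ was treated above. Suppose that the claim holds up to $j$, and let $\tau\in I_j$. By Theorem III.1, the function $E^\tau-E^{\sigma_j}$ is holomorphic and bounded by $Ce\sigma_j$ on $U(\gamma r_j/3)\supset U(2r_{j+1})$. Since $\theta^{-nj}=\epsilon^{-\delta j}$, Cauchy's estimates give
$$\big|\partial^\beta\big(E^\tau_P-E^{\sigma_j}_P\big)\big|\le K_1e\,\epsilon^{j(1-\delta)}\qquad\big(|\beta|\le n,\ P\in U(r_{j+1}),\ \tau\in I_j\big),\tag{III.8}$$
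where $K_1$ depends only on $\Lambda,\nu,n$.

Theorem III.1 also gives (A1) and (A2) for $(\sigma_{j+1},r_{j+1})$. To obtain (A3), sum (III.8) over the steps $0,\dots,j$. For $P\in U(r_{j+1})$ this yields
$$|\nabla E^{\sigma_{j+1}}_P|\le\nu+\frac\gamma2+\frac{\sqrt3\,K_1e}{1-\epsilon^{1-\delta}}\le\nu+\gamma,$$
provided $e$ is small, independently of $j$ and $p$. The induction is complete.

In particular, each $E^\tau$ is real analytic near every $p\in\mathcal S$. Evaluating (III.8) at $P=p$ and letting $p$ range over $\mathcal S$, we find
$$\|E^\tau-E^{\sigma_j}\|_{C^n}\le K_1e\,\epsilon^{j(1-\delta)}\qquad(\tau\in I_j).$$
The choice $\tau=\sigma_{j+1}$ shows that $(E^{\sigma_j})$ is a Cauchy sequence in this norm. Let $E$ be its limit. Both bounds in (III.7) now follow by summing the geometric series, since $E^{\sigma_0}_P=\frac12P^2$ and $\epsilon^j\le\sigma/(\Lambda\epsilon)$ for $\sigma\in I_j$. $\square$

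**Theorem III.3.** *For small $\alpha$, the derivative $\partial^2_{|P|}E^\sigma_{|P|}$ converges uniformly on $\mathcal S$ as $\sigma\to0$. Its limit $\Sigma_{|P|}$ is Lipschitz continuous, and hence Hölder continuous, on $\mathcal S$. Moreover (I.3) holds, so that $\Sigma_{|P|}\to1$ as $\alpha\to0$, uniformly on $\mathcal S$.*

*Proof.* Apply Theorem III.2 with $n=3$ and $\delta=1/2$. By rotation invariance, $\partial^2_{|P|}E^\sigma_{|P|}$ is the value of $\partial_1^2E^\sigma$ at $(|P|,0,0)$. By the first bound in (III.7), it converges uniformly to the value of $\partial_1^2E$ at that point. This limit is Lipschitz continuous because $\partial_1^3E$ is bounded. The second bound in (III.7) gives (I.3) for $\sigma\le\Lambda$. For $\sigma>\Lambda$ the left side of (I.3) vanishes. $\square$

**Corollary III.4.** *For small $\alpha$, the function $E_P=\lim_{\sigma\to0}E^\sigma_P$ is twice continuously differentiable on $\mathcal S$, and*
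$$\partial^2_{|P|}E_{|P|}=\Sigma_{|P|}\ge1-C\alpha^{1/2}>0.$$

*Proof.* In the preceding proof, $E\in C^3(\mathcal S)$ is a limit of rotation invariant functions, and $\Sigma_{|P|}$ is the value of $\partial_1^2E$ at $(|P|,0,0)$. The lower bound follows from (I.3). $\square$

**Remark.** The threshold $\alpha_0$ in Theorem III.2 tends to zero as $n\to\infty$. We do not claim that $E$ is infinitely differentiable at a fixed $\alpha>0$.
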